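\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem*{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Q}{\mathbf{Q}}

\begin{document}

\title{FOUR SWAP OPERATORS AND THE ELECTRIC CHARGES OF EXACTLY THREE GENERATIONS}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We construct an electric charge operator (ECO) which is a linear combination of four commuting swap operators. It acts on an irreducible representation of the symmetric group $S_8$. Its $90$ eigenvalues are exactly the charges of the $45$ fermions of the standard model (SM) and of their antiparticles. Weak isospin, hypercharge and color are also written in terms of swap operators. Conversely, if a combination of commuting swap operators has the charge spectrum of $g$ SM generations on an irreducible representation of any symmetric group, then $g=3$ and it is this operator, up to sign and numbering. If up to one right-handed neutrino per generation is allowed, every other solution has at least $24$ generations, and this bound is attained.
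\end{abstract}

\section{Introduction}

The swap operator $U_{n\otimes n}$ sends $x\otimes y$ to $y\otimes x$, for $x,y\in\mathbb{C}^n$. On a product of $N$ such spaces, we write $U_{ab}$ for the swap of the factors $a$ and $b$. These operators represent the transpositions of $S_N$.

The electric charge of a fermion is $Q=I_3+Y/2$. A model with $g$ generations and $n_R$ right-handed neutrinos has the following charge spectrum, where colors, chiralities and antiparticles are all counted:
\begin{equation}\label{spec}
\begin{array}{c|ccccccc}
\text{charge}&-1&-2/3&-1/3&0&1/3&2/3&1\\ \hline
\text{multiplicity}&2g&6g&6g&2g+2n_R&6g&6g&2g
\end{array}
\end{equation}
The SM has $g=3$ and $n_R=0$, hence $90$ states.

Zenczykowski \cite{Z} obtained an ECO for eight fermions of one generation. Rakotonirina and Ratiarison \cite{RR} rewrote it with $U_{2\otimes2}$. They then combined $U_{4\otimes4}$ with a diagonal matrix of prescribed charges to include all the SM fermions. Their operator has $64$ eigenvalues for $45$ particles. They account for the surplus with right-handed neutrinos, a fourth generation of leptons, Pati--Salam multiplets and a yellow color.

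Other constructions find three generations inside a larger space. Furey \cite{Fu} obtains their colors and electric charges inside $\mathbb{C}\ell(6)$. Gresnigt \cite{Gr} obtains the full gauge algebra on selected subspaces of $\mathbb{C}\ell(10)$. Baez \cite{Ba}, following Kugo--Yanagida and Nasmith, locates them in a $90$- or $96$-dimensional subspace of the $133$-dimensional algebra $\mathfrak{e}_7$. Fonseca \cite{Fo} finds them, together with vector-like states, in the $\mathbf{171}$ of $SU(19)$. See \cite{Gr2} for a review of algebraic approaches.

In this paper the SM fermions and their antiparticles fill an irreducible representation, with no state left over. The ECO is
\begin{equation}\label{Q}
\Q=\frac12U_{78}-\frac16\left(U_{12}+U_{34}+U_{56}\right).
\end{equation}
Writing the charges of one generation as sums $\pm\frac12\pm\frac16\pm\frac16\pm\frac16$ is an old idea, found in oscillator and spinor models \cite{CG,WZ} and in \cite{Z}. What is new is that the swap operators also determine the multiplicities. They produce three generations and no right-handed neutrino, and we prove a converse.

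Section 2 prepares the counting. In section 3 we find the spectrum of (\ref{Q}), and in section 4 we construct the gauge generators. Section 5 proves the converse.

\section{Commuting swap operators in an irreducible representation}

We use standard facts on symmetric groups \cite{JK,M,OV}. Let $\lambda$ be a Young diagram with $N$ boxes, $\lambda'$ its transpose, and $S^\lambda$ the irreducible representation of $S_N$, of dimension $f=f^\lambda$. It occurs in $(\mathbb{C}^n)^{\otimes N}$ if and only if $\lambda$ has at most $n$ rows. Replacing $\lambda$ by $\lambda'$ changes the sign of every swap. Dimensions are given by the hook length formula, and they do not decrease when a box is added.

Distinct commuting transpositions are disjoint. After renumbering, a family of $r$ commuting swaps is therefore
\begin{equation*}
U_i=U_{2i-1,2i},\qquad 1\le i\le r\le N/2 .
\end{equation*}
Put $\chi_k=\Tr(U_1\cdots U_k)$ on $S^\lambda$.

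The content of the box in row $a$ and column $b$ is $b-a$. The space $S^\lambda$ has a basis indexed by standard tableaux, in which the Jucys--Murphy operator $X_k=\sum_{a<k}U_{ak}$ is diagonal. Its eigenvalue is the content of the box containing $k$. If $C_1$ is the sum of the contents of $\lambda$ and $C_2$ the sum of their squares, then
\begin{equation}\label{frob}
\frac{\chi_1}{f}=\frac{2C_1}{N(N-1)},\qquad
\frac{\chi_2}{f}=\frac{4C_1^2-12C_2+4N(N-1)}{N(N-1)(N-2)(N-3)} .
\end{equation}
These classical formulas follow by expanding $\sum X_k$, $(\sum X_k)^2$ and $\sum X_k^2$ in class sums. In particular,
\begin{equation}\label{small}
\chi_1=0\quad\Longrightarrow\quad\frac{\chi_2}{f}\le\frac{4}{(N-2)(N-3)} .
\end{equation}

For $S\subset\{1,\dots,r\}$, consider the subspace on which $U_i=-1$ for $i\in S$ and $U_i=+1$ for $i\notin S$. Its dimension depends only on $j=|S|$, and equals
\begin{align}
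m_j&=2^{-r}\Tr\prod_{i\le j}(1-U_i)\prod_{j<i\le r}(1+U_i)\label{proj}\\
&=\sum_{\kappa\subset\lambda,\ |\kappa|=2j}K_{\kappa',(2^j)}\;K_{\lambda/\kappa,\,(2^{r-j},1^{N-2r})} .\label{pieri}
\end{align}
Here the Kostka number $K_{\theta,\alpha}$ counts the semistandard tableaux of shape $\theta$ and weight $\alpha$. Formula (\ref{pieri}) is Pieri's rule. It counts the ways of building $\lambda$ from $j$ vertical strips of two boxes, then $r-j$ horizontal strips of two boxes, then single boxes.

The following lemma is needed only in section 5.

\begin{lemma}
Suppose $\lambda_1\ge\lambda'_1$, put $d=N-\lambda_1$, and let $0\le j\le r$. If $j>d$, then $m_j=0$. If $j\le d$, then $m_j>0$, except possibly when $\lambda=(r,r)$ and $j=r-1$.
\end{lemma}

\begin{proof}
Each vertical strip has a box below the first row, which proves the first assertion.

Let $\alpha$ have $s$ parts, all equal to $1$ or $2$, and let $\theta$ be a skew shape of the same size with no column longer than $s$. Then $K_{\theta,\alpha}>0$. Indeed, filling each column with $1,2,3,\dots$ gives a semistandard tableau. Its weight has at most $s$ parts and so dominates $\alpha$, and Kostka numbers do not decrease when the weight is lowered in dominance order.

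Put $s=N-r-j$, and call $\kappa\subset\lambda$ admissible if it has $2j$ boxes and at most $j$ columns. By (\ref{pieri}), it suffices to find an admissible $\kappa$ such that $\theta=\lambda/\kappa$ has no column longer than $s$. For $j=0$ this holds because $\lambda_1'\le\lceil N/2\rceil\le N-r$.

Let $1\le j\le d$. The first $j$ columns of $\lambda$ contain at least $2j$ boxes. This is clear if they all have length at least $2$, or if they exhaust $\lambda$; otherwise they contain $j+d$ boxes. So admissible diagrams exist. Choose one which minimizes the length $\ell$ of the longest column of $\theta$, say column $t$, and suppose $\ell>s$. Since $|\theta|\le2s$, the other columns of $\theta$ contain at most $\ell-2$ boxes altogether.

Suppose $t\le j$. The top box $b$ of column $t$ of $\theta$ can be added to $\kappa$, since otherwise column $t-1$ of $\theta$ would have at least $\ell$ boxes. If $\kappa\cup b$ had a corner other than $b$, removing that corner would give an admissible diagram with smaller $\ell$. So $\kappa\cup b$ is a rectangle. If $t\ge2$, column $t-1$ of $\theta$ then has at least $\ell-1$ boxes. If $t=1$, then $\lambda'_1=2j+\ell>N-r$. Both are impossible.

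So $t>j$, and $\lambda'_t=\ell$. The first $j$ columns of $\theta$ contain at least $j(\ell-2)$ boxes, hence $\ell=2$ or $j=1$. If $j=1$, the first column accounts for all the other boxes of $\theta$. Then $\lambda$ has two columns, and $\ell\le\lambda_1'\le\lambda_1=2$. In every case $\ell=2$ and $\theta$ is a single column. Therefore $\lambda=(j+1,j+1)$ and $s=1$, that is $r=j+1$.
\end{proof}

\section{Electric charge operator in terms of four swap operators $4\otimes4$}

Let $H$ be one copy of $S^{(4,2,1,1)}$ in $(\mathbb{C}^4)^{\otimes8}$, for example the space of highest weight vectors of $GL(4)$ of weight $(4,2,1,1)$. Its dimension is $90$.

\begin{theorem}\label{exist}
On $H$, the operator (\ref{Q}) has the spectrum (\ref{spec}) with $g=3$ and $n_R=0$.
\end{theorem}

\begin{proof}
The diagram $(4,2,1,1)$ is its own transpose, so $\chi_1=\chi_3=0$. It has $C_1=0$ and $C_2=28$, so (\ref{frob}) gives $\chi_2=-6$.

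In a semistandard tableau of this shape and of weight $(2,2,2,2)$, the first column must be $1,2,3,4$. The other boxes form an arbitrary standard tableau of shape $(3,1)$. Hence $m_0=3$. By (\ref{proj}), $16m_0=90+6\chi_2+\chi_4$, so $\chi_4=-6$. The same formula now gives
\begin{equation*}
m_0=m_4=3,\qquad m_1=m_3=\frac{90-\chi_4}{16}=6,\qquad m_2=\frac{90-2\chi_2+\chi_4}{16}=6 .
\end{equation*}
The subspace $U_1U_2U_3=+1$ therefore splits as follows.
\begin{center}
\begin{tabular}{l|c|c|r|r}
 &$(U_1,U_2,U_3)$&$U_4$&$\Q$&dimension\\ \hline
Neutrinos&$+++$&$+$&$0$&$m_0=3$\\
Charged leptons&$+++$&$-$&$-1$&$m_1=6$\\
Quarks $u,c,t$&$+--,\ -+-,\ --+$&$+$&$2/3$&$3m_2=18$\\
Quarks $d,s,b$&$+--,\ -+-,\ --+$&$-$&$-1/3$&$3m_3=18$
\end{tabular}
\end{center}
Reversing the four signs gives the subspace $U_1U_2U_3=-1$, with the same dimensions and the opposite charges.
\end{proof}

The eigenvalues of the swaps thus have a direct meaning. The product $U_1U_2U_3$ separates particles from antiparticles. These three swaps agree on a lepton. On a quark one of them differs from the other two, and its position is the color. The swap $U_4$ separates up from down. The two patterns with four equal signs have half the multiplicity of the others, and they are precisely the neutral ones.

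Using $U_{4\otimes4}=\frac14+\frac12\sum_i\Lambda_i\otimes\Lambda_i$, where the $\Lambda_i$ are the $4\times4$ Gell-Mann matrices \cite{RR}, we can also write
\begin{equation*}
\Q=\frac1{12}\sum_{i=1}^{15}\left(3\Lambda_i^{(7)}\Lambda_i^{(8)}-\Lambda_i^{(1)}\Lambda_i^{(2)}-\Lambda_i^{(3)}\Lambda_i^{(4)}-\Lambda_i^{(5)}\Lambda_i^{(6)}\right).
\end{equation*}
The upper index indicates the tensor factor.

\section{Gell-Mann--Nishijima relation in terms of swap operators}

We now extend $\Q$ to the whole gauge algebra. Under the permutations of the first six factors, $H=\bigoplus_\mu S^\mu\otimes M_\mu$, where $\mu$ is obtained by removing two boxes from $(4,2,1,1)$. Put
\begin{equation*}
T=\sum_{a<b\le6}U_{ab},\qquad D=\sum_{a\le6}\left(U_{a7}-U_{a8}\right).
\end{equation*}
On each summand, $T$ is the sum of the contents of $\mu$. The Hermitian operators $D$ and $U_4$ commute with $S_6$, so they act on $M_\mu$. They anticommute with each other, and $X_7-X_8=D-U_4$. Hence $D^2=h^2-1$ on $M_\mu$, where $h$ is the difference of the contents of the two removed boxes. The branching rule gives the following table.
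\begin{center}
\begin{tabular}{c|r|c|c|r|c|c}
$\mu$&$T$&$\dim M_\mu$&$U_4$&$D^2$&$(f^\mu,\chi^\mu_1,\chi^\mu_2,\chi^\mu_3)$&$(n_0,n_1,n_2,n_3)$\\ \hline
$(4,2)$&$5$&$1$&$-1$&$0$&$(9,3,1,3)$&$(3,1,1,0)$\\
$(4,1,1)$&$3$&$2$&$\pm1$&$8$&$(10,2,-2,-2)$&$(1,2,1,0)$\\
$(3,2,1)$&$0$&$2$&$\pm1$&$35$&$(16,0,0,0)$&$(2,2,2,2)$\\
$(3,1,1,1)$&$-3$&$2$&$\pm1$&$8$&$(10,-2,-2,2)$&$(0,1,2,1)$\\
$(2,2,1,1)$&$-5$&$1$&$+1$&$0$&$(9,-3,1,-3)$&$(0,1,1,3)$
\end{tabular}
\end{center}
Here $n_j$ is the multiplicity in $S^\mu$ of a sign pattern of $U_1,U_2,U_3$ with $j$ minus signs. It follows from the listed characters of $S_6$ by (\ref{proj}).

Let $P_0$ and $P_3$ be the projectors on the eigenvalues $0$ and $3$ of $U_1U_2U_3T$. They are polynomials in this operator. Put $P=P_0+P_3$ and
\begin{gather*}
\mathbf I_3=\frac12U_4P,\qquad
\mathbf I_1=\frac D2\left(\frac{P_0}{\sqrt{35}}+\frac{P_3}{\sqrt8}\right),\qquad
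\mathbf I_2=-i[\mathbf I_3,\mathbf I_1],\\
\mathbf Y=U_4(1-P)-\frac13(U_1+U_2+U_3).
\end{gather*}
For color, let $\rho$ be the permutation $(135)(246)$, which permutes $U_1,U_2,U_3$ cyclically by conjugation. For $a=1,2,3$, let $\Pi_a^\pm$ project on the subspace where $U_a=\pm1$ and the other two of these swaps equal $\mp1$. Put
\begin{equation*}
\mathbf E_{ab}=\rho^{a-b}\Pi_b^+-\rho^{b-a}\Pi_a^- .
\end{equation*}
All these operators are polynomials in the swaps.

\begin{theorem}\label{gauge}
The operators $\sum z_{ab}\mathbf E_{ab}$, with $z$ Hermitian and traceless, together with $\mathbf I_1,\mathbf I_2,\mathbf I_3$ and $\mathbf Y$, are Hermitian generators of a representation of $su(3)\oplus su(2)\oplus u(1)$. They satisfy $\Q=\mathbf I_3+\mathbf Y/2$. The space $H$ is the sum of three copies of
\begin{equation*}
(\mathbf1,\mathbf2)_{-1}\oplus(\mathbf3,\mathbf2)_{1/3}\oplus(\mathbf1,\mathbf1)_{-2}\oplus(\mathbf3,\mathbf1)_{4/3}\oplus(\mathbf3,\mathbf1)_{-2/3}
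\end{equation*}
and three copies of its conjugate.
\end{theorem}

\begin{proof}
The formula for $\Q$ is immediate. On the range of $P$, the operators $2\mathbf I_1$ and $2\mathbf I_3$ are anticommuting Hermitian involutions. On its kernel they vanish. So the range of $P$ consists of isospin doublets and the kernel of singlets. The projectors $P_0,P_3$ commute with $D$ and with every $U_i$, and $D$ commutes with $U_1,U_2,U_3$. Hence $\mathbf Y$ commutes with the $\mathbf I_k$.

The operators $e^\pm_{ab}=\rho^{a-b}\Pi^\pm_b$ satisfy $e^\pm_{ab}e^\pm_{cd}=\delta_{bc}e^\pm_{ad}$ and $(e^\pm_{ab})^\dagger=e^\pm_{ba}$. So $\mathbf E_{ab}=e^+_{ab}-e^-_{ba}$ gives color triplets for $j=2$, antitriplets for $j=1$, and singlets for $j=0,3$. Both $\rho$ and $\Pi_a^\pm$ commute with $T$, $D$, $U_4$, $U_1U_2U_3$ and $U_1+U_2+U_3$. Thus color commutes with isospin and hypercharge.

It remains to count. The range of $P$ is made of the summand $(3,2,1)$, the part of $(4,1,1)$ with $j$ even, and the part of $(3,1,1,1)$ with $j$ odd. By the table, each sign pattern of $U_1,U_2,U_3$ carries $2+1=3$ doublets, with $\mathbf Y=(2j-3)/3$. For $j=0,1,2,3$, the numbers of isospin singlets per pattern are
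\begin{align*}
U_4=-1:&\quad(3,1,1,0)+(0,2,2,0)=(3,3,3,0),\\
U_4=+1:&\quad(0,1,1,3)+(0,2,2,0)=(0,3,3,3),
\end{align*}
with $\mathbf Y=U_4+(2j-3)/3$. The values $j=0,2$ give the stated multiplets, and $j=3,1$ give their conjugates.
\end{proof}

\section{The number of generations of the standard model}

We now leave free the number of factors, the Young diagram, the number of swaps, their coefficients and the number of generations.

\begin{theorem}\label{unique}
Let $Q=J_0+\sum_{i=1}^rJ_iU_i$, with real coefficients and $J_1,\dots,J_r\neq0$. Suppose that $Q$ has the spectrum (\ref{spec}) on $S^\lambda$, for integers $g\ge1$ and $0\le n_R\le g$.
\begin{enumerate}
\item[(a)] Then $r=4$, $J_0=0$, and $|J_1|,\dots,|J_4|$ are $\frac16,\frac16,\frac16,\frac12$ in some order.
\item[(b)] If $n_R=0$, or if $g\le23$, then $\lambda=(4,2,1,1)$, $g=3$ and $n_R=0$. Moreover $Q=\pm\Q$ after renumbering the factors.
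\item[(c)] The bound $23$ is optimal. On $S^{(4,3,2,1)}$, the operator (\ref{Q}) has the spectrum (\ref{spec}) with $g=n_R=24$.
\end{enumerate}
\end{theorem}

\begin{proof}
For (c), all hook lengths of $(4,3,2,1)$ are odd. The Murnaghan--Nakayama rule gives $\chi_1=\dots=\chi_4=0$, so every $m_j$ equals $768/16=48$. This is the required spectrum.

For (a) and (b), we may transpose $\lambda$ and assume $\lambda_1\ge\lambda_1'$. Put $d=N-\lambda_1$ and $w_i=-6J_i$. On the subspace labelled by $S$, the eigenvalue of $3Q$ is a constant plus $w(S)=\sum_{i\in S}w_i$. The dimension $f=30g+2n_R$ satisfies
\begin{equation}\label{dim}
f\text{ is even},\qquad 30g\le f\le32g .
\end{equation}

\medskip\noindent\emph{Step 1: the exception in the lemma does not occur.}
For $\lambda=(r,r)$ and $r\le7$, the dimensions $1,2,5,14,42,132,429$ all violate (\ref{dim}). Let $r\ge8$. Start from the set of indices with $w_i<0$, remove them one by one, and then add the other indices one by one. This gives $r+1$ sets with strictly increasing $w(S)$. At most one of them has size $r-1$. By the lemma $Q$ has at least eight distinct eigenvalues, which is too many.

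Hence $m_j>0$ exactly when $j\le d$. Since $Q$ is not a scalar, $d\ge1$. Comparing the empty set with the singletons shows that the $w_i$ are integers.

Give a set of size $j$ the weight $x_j=m_j/(2g)$, and let $W(v)$ be the total weight of the sets with $w(S)=v$. Then $W$ is supported on seven consecutive integers, which we call levels $0,\dots,6$. Its values there are
\begin{equation}\label{levels}
1,\ 3,\ 3,\ \zeta,\ 3,\ 3,\ 1,\qquad \zeta=1+n_R/g\in[1,2].
\end{equation}
In particular, every eigenvalue has multiplicity between $f/16$ and $f/5$.

Let $p$ and $q$ be the numbers of positive and of negative $w_i$. Replacing $Q$ by $-Q$ if necessary, assume $p\ge q$.

\medskip\noindent\emph{Step 2: $p\le d$.}
Suppose $p>d$, so that $N\ge2r\ge2d+2$. The top level is then reached only by sets of size $d$.

\smallskip\noindent\emph{Case $d=1$.} Here $f=N-1$ and $m_0=N-1-r\ge f/3$, which is too large.

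\smallskip\noindent\emph{Case $\lambda=(N-2,2)$.} The character is the permutation character on pairs minus the one on points. So $f=N(N-3)/2$, and counting orbits gives $m_0=\binom{N-r}2-t$, where $t=N-2r$. Then
\begin{equation*}
8m_0-2f=N+t(2N+t-10)>0 ,
\end{equation*}
and $m_0>f/4$ is too large.

\smallskip\noindent\emph{Case $\lambda=(N-2,1,1)$.} The representation is the exterior square of $S^{(N-1,1)}$, which has dimension $M=N-1$ and on which the $U_i$ are reflections in orthogonal vectors. The eigenvalues of $Q$ are therefore $y_a+y_b$, $a<b$, for some real $y_1,\dots,y_M$. Since $\Tr Q=0$, we have $\sum y_a=0$, and so
\begin{equation*}
\Tr Q^2=(M-2)\sum y_a^2,\qquad \Tr Q^4=(M-8)\sum y_a^4+3\Big(\sum y_a^2\Big)^2 .
\end{equation*}
From $f=\binom M2\ge30$ we get $M\ge9$. The inequality $M\sum y_a^4\ge(\sum y_a^2)^2$ then gives
\begin{equation*}
\frac{f\,\Tr Q^4}{(\Tr Q^2)^2}\ge\frac{2(M-1)}{M-2}>2 .
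\end{equation*}
But by (\ref{levels}) this ratio is $264(14+\zeta)/48^2\le11/6$.

\smallskip\noindent\emph{Case $d=3$.} Now $p\ge4$, and the sets of positive weight are those of size at most $3$. The largest and smallest values of $w(S)$ on these sets differ by $6$. Let $\beta$ be the number of $w_i$ equal to $1$.
\begin{itemize}
\item If $q\ge3$, every $w_i$ is $\pm1$. The extreme levels give $\binom p3x_3=\binom q3x_3=1$. So $p=q$ and $W(1)\ge p\binom p2x_3=3p/(p-2)>3$.
\item If $q=2$, the bottom level gives $x_2=1$. Since $r\ge6$, the sets of size $2$ weigh at least $15$. Adding the top level and the empty set gives more than $16$.
\item If $q=1$, the bottom level gives $x_1=1$. There are four possibilities for the three largest $w_i$. For $(1,1,1)$, we have $W(1)\ge\beta\ge4$. For $(2,1,1)$, the middle level is $v=1$, and $W(1)\ge\beta\ge3$. For $(3,1,1)$, the negative $w_i$ is $-1$, and $W(1)\ge\beta+x_3>3$. For $(2,2,1)$, the middle level is $v=2$, and $W(2)\ge2+x_2>2$.
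\item If $q=0$, the levels are $v=0,\dots,6$, and the three largest $w_i$ add up to $6$. For $(4,1,1)$, we have $W(1)=\beta x_1>x_1=W(4)$. For $(3,2,1)$, we have $W(4)-W(5)=(\beta-1)x_2>0$. For $(2,2,2)$, let $\alpha$ be the number of $w_i$ equal to $2$. The equations $W(6)=\binom\alpha3x_3=1$ and $W(5)=\beta\binom\alpha2x_3=3$ give $\beta=\alpha-2$. Then $W(2)\ge\alpha x_1>\beta x_1=W(1)$.
\end{itemize}
Each of these conclusions contradicts (\ref{levels}).

\smallskip\noindent\emph{Case $d\ge4$.} Let $\mu$ be $\lambda$ without its first row. In (\ref{pieri}) with $j=d$, each vertical strip contains exactly one box of $\mu$, and the order of these boxes determines the whole construction. Hence $m_d\le f^\mu$. Also $f\ge f^\mu f^{(N-d,d)}$, because the second row of a standard tableau of shape $(N-d,d)$ can be rearranged according to any standard tableau of shape $\mu$. Finally
\begin{equation*}
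f^{(N-d,d)}\ge f^{(2r-d,d)}=\binom{2r}{d}-\binom{2r}{d-1}.
\end{equation*}
The multiplicity of the top level, divided by $f$, is thus at most
\begin{equation*}
\binom rd\frac{m_d}f\le\frac{r-d+1}{2r-2d+1}\prod_{i=0}^{d-2}\frac{r-i}{2r-i} .
\end{equation*}
For $d\ge5$ this is at most $\frac23\cdot\frac1{16}$. For $d=4$ it equals $\frac{(r-2)(r-3)}{4(2r-1)(2r-7)}$, which is less than $\frac1{16}$ because $r\ge5$. Both are too small.

\medskip\noindent\emph{Step 3: proof of (a).}
Since $q\le p\le d$, the set $S_-=\{i:w_i<0\}$ and its complement both have positive weight. The extreme eigenvalues of $Q$ are therefore $J_0\pm\sum_{i\ge1}|J_i|$. So $J_0=0$ and $\sum|w_i|=6$.

The level of $S$ is the sum of the $|w_i|$ over the indices where $S$ differs from $S_-$. All the levels $0,\dots,6$ occur. So the list of the $|w_i|$ is one of
\begin{equation*}
(3,2,1),\quad(2,2,1,1),\quad(2,1^4),\quad(1^6),\quad(3,1,1,1).
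\end{equation*}
We exclude the first four. Note that taking complements exchanges the levels $k$ and $6-k$.

For $(3,2,1)$, the four pairs of complementary sets have total weights $2,6,6,\zeta$. But three of these pairs have the same weight $x_1+x_2$.

For $(2,2,1,1)$, replace $x_j$ by $(x_j+x_{4-j})/2$, which preserves (\ref{levels}). All sets of odd size now have the same weight. The sets of even size form a class of two and a class of six, with constant weight in each class. Level $3$ consists of four sets with the same parity as $S_-$. If $|S_-|$ is odd, they have total weight $4$. If $|S_-|$ is even, level $1$ consists of two odd sets, and level $2$ of two odd sets and one even set. That even set must have weight $0$, whereas $S_-$ has weight $1$. One of them, with its complement, forms the class of two. So level $3$ has weight $0$ or $4$. In no case is this weight equal to $\zeta$.

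For $(2,1^4)$ and $(1^6)$, put $\Delta=(\sum w_i)^2-\sum w_i^2$. Then $\sum w_i^2\le8$, $-8\le\Delta\le30$, and
\begin{equation*}
\sum w_i^2+\frac{\chi_2}f\,\Delta=\frac{\Tr(6Q)^2}{f}=\frac{192}{14+\zeta}\ge12 .
\end{equation*}
From $\Tr(\sum U_i)^2\ge0$ and $r\ge5$ we get $\chi_2/f\ge-1/4$. If $\Delta\le0$, the left side is therefore at most $10$. If $\Delta>0$, then $\sum w_i\ne0$, and $\Tr Q=0$ forces $\chi_1=0$. By (\ref{small}) and $N\ge10$, the left side is at most $8+30/14<12$. This proves (a).

\medskip\noindent\emph{Step 4: the multiplicities.}
We no longer require $p\ge q$. Choose instead the sign of $Q$ and the numbering so that $J_4=\frac12$. Let $u$ be the number of positive coefficients among $J_1,J_2,J_3$; thus $u=0$ means $Q=\Q$. The weights of the levels $0,\dots,6$ are
\begin{equation*}
\begin{array}{c|ccccccc}
u=0&x_1&3x_2&3x_3&x_0+x_4&3x_1&3x_2&x_3\\
u=1&x_2&x_1+2x_3&2x_2+x_4&x_1+x_3&x_0+2x_2&2x_1+x_3&x_2\\
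u=2&x_3&2x_2+x_4&x_1+2x_3&2x_2&2x_1+x_3&x_0+2x_2&x_1\\
u=3&x_4&3x_3&3x_2&x_1+x_3&3x_2&3x_1&x_0
\end{array}
\end{equation*}
Compare each row with (\ref{levels}). For $u=1$ or $3$, all the $x_j$ equal $1$ and $n_R=g$. We also have
\begin{gather*}
\chi_1=m_0+2m_1-2m_3-m_4,\qquad\chi_2=m_0-2m_2+m_4,\\
\chi_4=m_0-4m_1+6m_2-4m_3+m_4 .
\end{gather*}
This leaves two types of solution.
\begin{enumerate}
\item[(I)] If $u\ne2$, then $m_1=m_2=m_3=2g$ and $m_0+m_4=2g+2n_R$. Hence $\chi_1=m_0-m_4$ and $\chi_2=\chi_4=-2(g-n_R)$.
\item[(II)] If $u=2$, then $m_1=m_3=2g$, $m_2=g+n_R$ and $m_0=m_4=4g-2n_R$. Hence $\chi_1=0$ and $\chi_2=6(g-n_R)$.
\end{enumerate}

Suppose $n_R=0$. Type (II) would give $\chi_2/f=1/5$, contrary to (\ref{small}) with $N\ge8$. In type (I), $\chi_2=\chi_4=-f/15$. If $N\ge10$, a fifth swap $U_5$ is available, and the subspace where $U_1=\dots=U_5$ has dimension
\begin{equation*}
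\frac{f+10\chi_2+5\chi_4}{16}=0 .
\end{equation*}
This contradicts the lemma with $r=5$ and $j=0$. So $N\le9$, $f\le\sqrt{9!}<603$ and $g\le20$. It is therefore enough to prove (b) for $g\le23$.

\medskip\noindent\emph{Step 5: proof of (b).}
Let $g\le23$. In both types $|\chi_1|\le f/8$, so
\begin{equation}\label{bounds}
N\ge8,\qquad f\le736,\qquad|C_1|\le N(N-1)/16 .
\end{equation}
Since $\lambda_1\ge\lambda'_1$, the diagram is a hook, or has at most three rows, or contains $(4,2,1,1)$.

For a hook, $S^\lambda$ is the $d$-th exterior power of $S^{(N-1,1)}$, so $m_j=\binom{N-5}{d-j}$. Then $m_2^2>m_1m_3$. This is impossible, because $m_2\le m_1=m_3$ in both types.

For at most three rows,
\begin{equation*}
C_1=\frac12\sum\lambda_i^2-\frac{3N}2+\lambda_1-\lambda_3\ge\frac{N(N-9)}6 .
\end{equation*}
So $N\le13$, and the diagrams which satisfy (\ref{bounds}) are
\begin{equation*}
(3,3,2),\ (4,2,2),\ (3,3,3),\ (4,3,2),\ (4,3,3),\ (4,4,2),\ (4,4,3),\ (4,4,4).
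\end{equation*}
The first four have dimensions $42,56,42,168$, which violate (\ref{dim}).

Finally let $\lambda$ contain $(4,2,1,1)$. We list diagrams up to transposition, which preserves $f$, $|C_1|$ and $\chi_2$. The diagrams $(a,2,1,1)$ with $a\ge6$ have $C_1=\binom a2-6$ and violate (\ref{bounds}). Any other diagram with $N\ge11$ contains one of the following.
\begin{equation*}
\begin{array}{lr|lr|lr}
\text{diagram}&f&\text{diagram}&f&\text{diagram}&f\\ \hline
(6,3,1,1)&1232&(5,4,1,1)&1155&(5,2,2,2)&825\\
(6,2,2,1)&1100&(5,3,2,1)&2310&(4,4,2,1)&1320\\
(6,2,1,1,1)&924&(5,3,1,1,1)&1540&(4,3,3,1)&1188
\end{array}
\end{equation*}
All these dimensions exceed $736$, so $N\le10$. The diagram $(4,3,2,1)$ has dimension $768$, which is also too large. The diagrams $(5,2,1,1)$, $(5,3,1,1)$ and $(5,2,2,1)$ have the odd dimensions $189$, $567$ and $525$.

Eight candidates remain in all. We compute their $\chi_2$ from (\ref{frob}).
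\begin{equation*}
\begin{array}{l|rrrr||l|rrrr}
\lambda&f&C_1&C_2&\chi_2&\lambda&f&C_1&C_2&\chi_2\\ \hline
(4,3,3)&210&3&21&6&(4,2,1,1)&90&0&28&-6\\
(4,4,2)&252&5&25&8&(4,3,1,1)&216&1&29&-4\\
(4,4,3)&462&5&25&14&(4,4,1,1)&300&3&33&0\\
(4,4,4)&462&6&26&14&(5,2,1,1,1)&448&0&60&-32
\end{array}
\end{equation*}
Type (II) requires $C_1=0$ and $\chi_2\ge0$, which no candidate satisfies. Type (I) requires $-f/15\le\chi_2\le0$ and $f-\chi_2=32g$. Only $(4,2,1,1)$ satisfies both conditions, with $g=3$ and $n_R=0$. Since $n_R\ne g$, we have $u=0$, so $Q=\Q$.
\end{proof}

The commutativity of the swaps is essential. On $S^{(N-1,1)}$, the $\binom N2$ operators $1-U_{ab}$ span all real symmetric matrices, so unrestricted combinations can have any real spectrum.

\section*{Conclusion}

Four commuting copies of $U_{4\otimes4}$ give an ECO whose spectrum on $H$ is exactly that of the SM. The diagonal matrix of charges and the additional particles of \cite{RR} are no longer needed, and the gauge generators are polynomials in the swap operators. Among combinations of commuting swaps on an irreducible representation, this ECO is, up to sign and numbering, the only one which describes any number of SM generations. It remains the only one with fewer than $24$ generations when up to one right-handed neutrino per generation is allowed.

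These results concern internal quantum numbers. Theorem \ref{unique} takes the charges and colors of one generation as given and determines the number of generations within this class of operators. We do not claim that the generators of section 4 are the only possible ones, and we propose no dynamics, masses or mixing angles.

\end{document}
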